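\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand\ti{\widetilde}
\newcommand\al{\alpha}
\newcommand\be{\beta}
\newcommand\ga{\gamma}
\newcommand\de{\delta}
\newcommand\eps{\varepsilon}
\newcommand\la{\lambda}
\newcommand\bR{{\mathbb R}}
\newcommand\bd{{\mathbf d}}
\newcommand\cA{{\mathcal A}}
\newcommand\cD{{\mathcal D}}
\newcommand\cE{{\mathcal E}}

\title[Inverse spectral problems beyond $W_2^{-1}$]{Inverse spectral
problems for Sturm-Liouville operators with singularities up to the
critical order}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 34A55, Secondary 34B24, 34L20}
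\keywords{Inverse spectral problems, singular potentials, impedance form,
Krein strings, sum rules}

\begin{document}

\begin{abstract}
The eigenvalues and norming constants of Sturm-Liouville operators with
formal potentials $p''+(p')^2$, $p\in W_2^s(0,1)$, are characterized for
every $s\in[1/2,1]$. The case $s=1$ is that of potentials in
$W_2^{-1}(0,1)$, and $s=1/2$ is the critical exponent. The criterion is
explicit and is derived from an exact sum rule. Two-sided norm estimates and
stability are proved, and isospectral sets are described. For $0<s<1/2$ the
criterion is shown to hold within the class of bounded~$p$ and to fail in
general.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intr}

The purpose of this paper is to describe the spectral data of
Sturm-Liouville operators that are more singular than those with potentials
in $W_2^{-1}(0,1)$. Let $\cA$ be the set of real-valued functions $p$ on
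$(0,1)$ for which $e^{2p}$ and $e^{-2p}$ are integrable. For $p\in\cA$ we
consider in $L_2(0,1)$ the operator
\begin{equation}\label{eq:T}
   T_pu=-e^{-p}\bigl(u^{[1]}\bigr)',\qquad u^{[1]}:=e^{2p}(e^{-p}u)'.
\end{equation}
Its domain consists of those $u$ for which $e^{-p}u$ and $u^{[1]}$ are
absolutely continuous, $e^{-p}u$ vanishes at $0$ and $1$, and
$T_pu\in L_2(0,1)$. It is unitarily equivalent to the Dirichlet operator in
impedance form with impedance $e^{2p}$.

If $p\in W_2^1$, then $T_p$ is the Dirichlet operator $-u''+qu$ with
$q=p''+(p')^2\in W_2^{-1}$, as defined by \textsc{Savchuk and
Shkalikov}~\cite{SS}. Every positive operator of that class is obtained in
this way: one takes for $e^p$ a positive solution of $u''=qu$. Thus
$p\in W_2^s$ corresponds formally to a potential of smoothness $s-2$. For
$s<1$ the operator has to be parametrized by $p$ and not by $q$. Indeed, for
$p=n^{-1}\sin nx$ the potentials tend to the constant $1/2$ in every $W_2^r$
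with $r<-1$, whereas the eigenvalues tend to those of the zero potential.
The inclusion $W_2^s\subset\cA$ holds for $s\ge1/2$ (Lemma~\ref{lem:exp}) and
fails for $s<1/2$ (take $p=\log x$). So the full range in which the inverse
problem can be posed for the class $W_2^s$ is $s\ge1/2$.

The operator $T_p$ is selfadjoint and has simple eigenvalues $\la_k^2$,
where $0<\la_1<\la_2<\dots$ and $\la_k/k\to\pi$. We normalize the
eigenfunctions by $u_k^{[1]}(0)=\sqrt2\la_k$ and put
\[
   \al_k:=\|u_k\|^2\quad(k\ge1),\qquad \al_0:=\int_0^1e^{-2p}\,dx .
\]
The pair $\bd=\{(\la_k^2)_{k\ge1},(\al_k)_{k\ge0}\}$ is called the
\emph{spectral data} of $p$. The number $\al_0$ distinguishes between the
functions $p$ that give the same operator and the same $u_k$.

\textsc{Hryniv and Mykytyuk}~\cite{HM} solved the inverse problem for $s=1$.
In our notation their theorem says that an increasing positive sequence
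$(\la_k)$ and a positive sequence $(\al_k)_{k\ge1}$ come from some
$p\in W_2^1$ with $p(0)=0$ if and only if
\begin{equation}\label{eq:HM}
   (\la_k-\pi k)\in\ell_2,\qquad (\al_k-1)\in\ell_2 ,
\end{equation}
and that potentials and data correspond homeomorphically. The question
addressed here is what takes the place of~\eqref{eq:HM} when $s<1$.

The classical theory for regular potentials is presented in~\cite{Ma,PT}.
The result of~\cite{HM} was carried over to the smoother part $s>1$ of the
Sobolev scale in~\cite{HM4,SS2}, and uniform stability was established
in~\cite{SS2,H}. Matrix potentials of class $W_2^{-1}$ were treated by
\textsc{Bondarenko}~\cite{Bo}, and measure potentials recently by
\textsc{Zhao, Qi, and Chen}~\cite{ZQC}. For the impedance form, the case
$p'\in L_2$ was studied by \textsc{Andersson}~\cite{An}, \textsc{Coleman and
McLaughlin}~\cite{CM}, and \textsc{Korotyaev}~\cite{Ko}, and the case
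$p'\in L_r$, $1\le r<\infty$, by \textsc{Albeverio, Hryniv, and
Mykytyuk}~\cite{AHM}. In all these characterizations $p$ is absolutely
continuous. For rougher coefficients there are uniqueness
theorems~\cite{EGNT}, and \textsc{Krein}'s theory~\cite{KK,E} produces a
string with given data, but it does not tell how regular that string is. We
know of no earlier description of the spectral data for $W_2^s$ with $s<1$.
These spaces contain nowhere differentiable functions and, for $s=1/2$,
unbounded ones.

The natural guess is to insert the weights $k^{2s-2}$ into~\eqref{eq:HM}. The
resulting condition is neither necessary nor sufficient
(Remark~\ref{rem:linear}), and the correct one is nonlinear. Let $\cD$ be the
set of all pairs $\bd=\{(\la_k^2)_{k\ge1},(\al_k)_{k\ge0}\}$ such that
\[
   0=:\la_0<\la_1<\la_2<\dots,\qquad \la_k/k\to\pi,\qquad \al_k>0 .
\]
For $\bd\in\cD$ and $j,k\ge0$, $j\ne k$, put
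\[
   \Phi(\la):=\al_0\la\prod_{k\ge1}\Bigl(1-\frac{\la^2}{\la_k^2}\Bigr),\quad
   \ti\al_k:=\frac{\Phi'(\la_k)^2}{\al_k},\quad
   \rho_{jk}:=\frac{\la_k^2-\la_j^2}{\pi^2(k^2-j^2)} .
\]
With $\psi(t):=t-1-\log t\ge0$, define
\begin{equation}\label{eq:En}
   E_n:=\sum_{0\le j<k\le n}\psi(\rho_{jk})
      +\min_{c>0}\sum_{k=0}^n\psi\Bigl(\frac c{\al_k}\Bigr)
      +\min_{\ti c>0}\sum_{k=0}^n\psi\Bigl(\frac{\ti c}{\ti\al_k}\Bigr)
\end{equation}
and
\begin{equation}\label{eq:Ns}
   N_s(\bd):=\sum_{n\ge1}n^{2s-3}E_n\quad(0<s<1),\qquad
   N_1(\bd):=\sup_nE_n .
\end{equation}
Our main result, Theorem~\ref{thm:main}, is that \emph{for every
$s\in[1/2,1]$ the map $p\mapsto\bd$ is a bijection of $W_2^s$ onto
$\{\bd\in\cD\mid N_s(\bd)<\infty\}$}, and that $N_s(\bd)$ is comparable to
the squared $W_2^s$-seminorm of $p$ on bounded sets. For $s=1$ this
comparison is refined to an identity (Theorem~\ref{thm:pars}). The bound
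$s\ge1/2$ cannot be lowered even if $W_2^s$ is replaced by $W_2^s\cap\cA$.

The proof compares both $p$ and $\bd$ with the growth of the transfer matrix
along the imaginary $\la$-axis, and it draws on several earlier ideas.
\textsc{Koch and Tataru}~\cite{KT} and \textsc{Killip, Vi\c san, and
Zhang}~\cite{KVZ} read off negative Sobolev norms of a potential on the line
from the transmission coefficient on the imaginary axis. \textsc{Bessonov and
Denisov}~\cite{BD1,BD2} related the oscillation of a Hamiltonian to the gap in
Jensen's inequality for its spectral density. Section~\ref{sec:direct} is a
finite-interval counterpart of these results. Characterizing spectral data by
a sum rule with nonnegative terms is the method of \textsc{Killip and
Simon}~\cite{KS}. The main new step is such a sum rule for a purely discrete
spectrum (Theorem~\ref{thm:sum}). Its nearest relatives known to us are the
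finite-dimensional identities between recurrence coefficients, Vandermonde
determinants, and spectral weights used in~\cite{DE,KN}.

In Section~\ref{sec:direct} we relate the transfer matrix to the smoothness
of~$p$. The sum rule is proved in Section~\ref{sec:cnctn} and compared with
the numbers $E_n$ in Section~\ref{sec:est}. The inverse problem is solved in
Section~\ref{sec:inv}. Section~\ref{sec:stab} deals with stability and
isospectral sets, and Section~\ref{sec:low} with $s<1/2$. The facts on strings
that we quote, and some elementary inequalities, are collected in two
appendices.

All functions are real-valued, $W_2^s=W_2^s(0,1)$, and $\|\cdot\|$ is the norm
of $L_2(0,1)$. We write $p=\hat p_0+\sum_{k\ge1}\hat p_k\sqrt2\cos\pi kx$ and
$[p]_s^2:=\sum_{k\ge1}k^{2s}\hat p_k^2$; for $0<s\le1$ the space $W_2^s$
consists of the $p$ with $[p]_s<\infty$. The letter $C$ denotes positive
constants that may change from line to line, and $X\asymp Y$ means
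$C^{-1}Y\le X\le CY$. Finally, $\eps_0:=1$, $\eps_k:=2$ for $k\ge1$, and
$\rho_{00}:=1$.

\section{Transfer matrices and direct spectral problem}\label{sec:direct}

In this section we introduce a function $\cE(y)$ built from the transfer
matrix and show that it measures the oscillation of $p$ at the scale $1/y$.

By a \emph{string} we mean a pair $(\ell,\omega)$, where $\omega$ is a finite
positive measure on a bounded interval $(0,\ell)$ whose absolutely continuous
part has density $\omega'$ with $\int_0^\ell\sqrt{\omega'}\,d\xi=1$. Each
$p\in\cA$ generates a string through
\[
   \xi=\int_0^xe^{-2p},\qquad d\omega=e^{2p}\,dx,\qquad \ell=\al_0 ,
\]
and the substitution $\phi=e^{-p}u$ turns $T_pu=\la^2u$ into
$-\phi_{\xi\xi}=\la^2\phi\,\omega$. The strings obtained in this way are
exactly those for which $\omega$ has the same null sets as Lebesgue measure,
and $p$ is recovered by
\begin{equation}\label{eq:recover}
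   x=\int_0^\xi\sqrt{\omega'},\qquad p(x)=\tfrac14\log\omega'(\xi).
\end{equation}
Spectral data are defined for every string (see Appendix~\ref{sec:strings}),
and they identify the set of strings with
\[
   \cD_0:=\Bigl\{\bd\in\cD\Bigm|
     \sum_{k\ge1}k^{-2}\bigl(\al_k^{-1}+\ti\al_k^{-1}\bigr)<\infty\Bigr\}.
\]

From now on $y\ge1$. For $\la=iy$ the string equation is equivalent to a
system
\begin{equation}\label{eq:sys}
   U'=yh_2V,\qquad V'=yh_1U
\end{equation}
for $U=\phi$ and $V=\phi_\xi/y$ on an interval $[0,L]$, where $h_1,h_2\ge0$
and $\int_0^L\sqrt{h_1h_2}=1$. For any string one can arrange that
$h_1+h_2=1$. For the string generated by $p$ one can take instead $L=1$,
$h_1=e^{2p}$, $h_2=e^{-2p}$. The \emph{transfer matrix} $M(y)=(M_{ij})$ sends
the value of $(U,V)$ at $0$ to its value at $L$. It does not depend on the
parametrization, its entries are positive, and $\det M=1$. We define
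$\theta=\theta(y)>0$ by $\cosh^2\theta=M_{11}M_{22}$ and put
\[
   \de:=\theta-y,\qquad \cE:=\log\frac{M_{11}M_{22}}{\cosh^2y},\qquad
   w:=\frac{M_{11}}{M_{12}},\qquad \ti w:=\frac{M_{22}}{M_{12}} .
\]

\begin{lemma}\label{lem:extr}
Every positive solution of~\eqref{eq:sys} satisfies
$(UV)(L)\ge e^{2\theta}(UV)(0)$, with equality if
$V(0)/U(0)=w\tanh\theta$. If $g:=\frac12\log(V/U)$ for this extremal
solution, then
\begin{equation}\label{eq:delta}
   2\de=y\int_0^L\bigl(e^{g}\sqrt{h_2}-e^{-g}\sqrt{h_1}\bigr)^2 .
\end{equation}
Moreover, $0\le\de\le2\de\tanh y\le\cE\le2\de$.
\end{lemma}

\begin{proof}
With $r=V(0)/U(0)$, the ratio $(UV)(L)/(UV)(0)$ equals
\[
   M_{11}M_{22}+M_{12}M_{21}+rM_{12}M_{22}+r^{-1}M_{11}M_{21}.
\]
Since $M_{12}M_{21}=\sinh^2\theta$, its minimum is
$(\cosh\theta+\sinh\theta)^2$ and is attained at $r=w\tanh\theta$.
Integrating $(\log UV)'=y(h_2e^{2g}+h_1e^{-2g})$ gives~\eqref{eq:delta}. The
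last claim follows from $\cE=2\int_y^\theta\tanh t\,dt$.
\end{proof}

For the string generated by $p\in\cA$, relations~\eqref{eq:sys}
and~\eqref{eq:delta} give $g'=y\sinh2(p-g)$ and
\begin{equation}\label{eq:g}
   \de=y\int_0^1\bigl(\cosh2(p-g)-1\bigr)dx
      =\int_0^1\bigl(\sqrt{y^2+g'^2}-y\bigr)dx .
\end{equation}
This suggests the functional
\begin{equation}\label{eq:F}
   F_p(y):=\inf_h\int_0^1\Bigl(\sqrt{h'^2+y^2\cosh^22(p-h)}-y\Bigr)dx,
\end{equation}
where $h$ runs over the absolutely continuous functions on $[0,1]$.

\begin{lemma}\label{lem:F}
For every $p\in\cA$ we have $\de(y)\le F_p(y)\le2\de(y)$.
\end{lemma}

\begin{proof}
The upper bound follows by taking $h=g$ and using~\eqref{eq:g} together with
$\sqrt{2t^2-1}\le2t-1$ for $t\ge1$. For the lower bound fix $h$, put
$X=e^hU$, $Y=e^{-h}V$, and choose the solution with $X(0)=Y(0)=1$. Then
\begin{align*}
   (X^2+Y^2)'&=2h'(X^2-Y^2)+4yXY\cosh2(p-h)\\
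      &\le2\sqrt{h'^2+y^2\cosh^22(p-h)}\;(X^2+Y^2).
\end{align*}
It remains to integrate and to use
$e^{2\theta}\le(XY)(1)\le\frac12(X^2+Y^2)(1)$.
\end{proof}

The quadratic counterpart of $F_p$ is
\[
   Q_p(y):=y\sum_{k\ge1}\frac{\pi^2k^2}{t_k}\,\hat p_k^2,\qquad
   t_k:=\pi^2k^2+y^2 .
\]

\begin{lemma}\label{lem:Q}
Let $p\in\cA$.
\begin{itemize}
\item[(a)] $Q_p\le C(\de+\de^2)$ with an absolute constant $C$.
\item[(b)] If $[p]_{1/2}\le R$, then $\de\le C(R)Q_p$.
\item[(c)] If $|p|\le P$, then $\de\asymp Q_p$ with constants depending only
   on $P$.
\item[(d)] If $p\in W_2^1$, then $y\cE(y)\to\|p'\|^2$ as $y\to\infty$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) The map $f\mapsto\sqrt{Q_f}$ is a seminorm, and $Q_f\le y\|f\|^2$. If $f$
is absolutely continuous, the numbers $-\pi k\hat f_k$ are the sine
coefficients of $f'$. As $\sum_{k\ge1}1/t_k\le1/(2y)$, any splitting
$f'=f_1+f_2$ gives
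\begin{equation}\label{eq:Qsplit}
   Q_f\le2y^{-1}\|f_1\|^2+2\|f_2\|_{L_1}^2 .
\end{equation}
Let $g_1$ equal $g'$ where $|g'|\le y$ and zero elsewhere, and let
$g_2=g'-g_1$. Since $\sqrt{y^2+t^2}-y\ge\frac13\min\{t^2/y,|t|\}$, we get
from~\eqref{eq:g} that
\begin{equation}\label{eq:gest}
   2y\|p-g\|^2\le\de,\qquad \|g_1\|^2\le3y\de,\qquad \|g_2\|_{L_1}\le3\de .
\end{equation}
Now (a) follows from $Q_p\le2Q_{p-g}+2Q_g$.

(b) By Lemma~\ref{lem:F}, for every $h\in W_2^1$
\begin{equation}\label{eq:deup}
   \de\le\frac1{2y}\|h'\|^2+\frac y2\bigl\|e^{2|p-h|}-1\bigr\|^2 .
\end{equation}
Let $h$ be the part of the cosine series of $p$ with $\pi k\le y$. Then
$y^{-1}\|h'\|^2+y\|p-h\|^2\le2Q_p$, and Lemma~\ref{lem:exp} applies to $p-h$.

(c) Truncating this $h$ at the levels $\pm P$ increases neither $|h'|$ nor
$|p-h|$, so~\eqref{eq:deup} gives $\de\le CQ_p$. The same truncation $g_*$ of
$g$ satisfies $|p-g_*|\le|p-g|$ and $|g_*'|\le C(P)y|p-g|$. Hence
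$Q_p\le2Q_{p-g_*}+2Q_{g_*}\le C\de$ by~\eqref{eq:Qsplit} and~\eqref{eq:gest}.

(d) Taking $h=p$ in~\eqref{eq:deup} gives $2y\de\le\|p'\|^2$; in particular,
$\|g-p\|\to0$. For $\chi\in C_0^\infty(0,1)$ and $y>\max|\chi|$ the Cauchy
inequality yields $y\sqrt{y^2+g'^2}\ge\chi g'+y\sqrt{y^2-\chi^2}$. We insert
this in~\eqref{eq:g} and integrate by parts to get
$\liminf y\de\ge\int\chi p'-\frac12\|\chi\|^2$. Letting $\chi\to p'$ in $L_2$
shows that $2y\de\to\|p'\|^2$, and Lemma~\ref{lem:extr} gives (d).
\end{proof}

Only a crude bound on individual eigenvalues will be needed. For $\bd\in\cD$
let $B=B(\bd)$ be the least number such that $B^{-1}\le\rho_{0k}\le B$ for
all~$k$.

\begin{lemma}\label{lem:lak}
If $[p]_{1/2}\le R$, then $|\la_k-\pi k|\le C(R)\sqrt{\la_k}$ for all
$k\ge1$. Consequently, $B\le C(R)$.
\end{lemma}

\begin{proof}
Let $h$ be the part of the cosine series of $p$ with indices $j\le\la_k$, so
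that $\|h'\|\le\pi R\sqrt{\la_k}$ and $\|p-h\|\le R/\sqrt{\la_k}$. Introduce
the Pr\"ufer angle by $e^{h-p}u_k=r\sin\varphi$,
$e^{-h}u_k^{[1]}=\la_kr\cos\varphi$, $\varphi(0)=0$. Then $\varphi(1)=\pi k$
by the oscillation theorem, and
\[
   \varphi'=h'\sin2\varphi
      +\la_k\bigl(e^{2(h-p)}\cos^2\varphi+e^{2(p-h)}\sin^2\varphi\bigr).
\]
Thus $|\pi k-\la_k|\le\|h'\|+\la_k\|e^{2|p-h|}-1\|$, and
Lemma~\ref{lem:exp} finishes the proof.
\end{proof}

\section{Connection between spectral data and transfer matrices}
\label{sec:cnctn}

Here we expand $\cE(y)$ in a series of nonnegative terms determined by the
spectral data. No regularity of the string is assumed.

Fix a string with data $\bd\in\cD_0$ and a number $y\ge1$. For $k\ge0$ put
\[
   b_k:=\frac{\la_k^2+y^2}{t_k},\qquad
   \nu_k:=\frac{\eps_ky\tanh y}{t_k},\qquad
   v_k:=\frac1{\al_kb_kw\tanh y},
\]
and define $\ti v_k$ in the same way from $\ti\al_k$ and $\ti w$. Note that
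$b_0=1$ and $b_k\to1$. The partial fraction expansion of $\coth y$ and
formulas~\eqref{eq:weyl} show that
\begin{equation}\label{eq:norm}
   \sum_{k\ge0}\nu_k=\sum_{k\ge0}\nu_kv_k=\sum_{k\ge0}\nu_k\ti v_k=1 .
\end{equation}
For $0\le j<k$ we also put
\begin{equation}\label{eq:D}
   D_{jk}=D_{kj}:=\psi\Bigl(\frac{\rho_{jk}}{b_k}\Bigr)
      +\frac{t_j}{t_k-t_j}\,\psi\Bigl(\frac{b_j}{b_k}\Bigr)\ge0 .
\end{equation}
Since $\rho_{jk}=(t_kb_k-t_jb_j)/(t_k-t_j)$, the two arguments of $\psi$ are
related by
\begin{equation}\label{eq:rel}
   \frac{\rho_{jk}}{b_k}-1=\frac{t_j}{t_k-t_j}\Bigl(1-\frac{b_j}{b_k}\Bigr).
\end{equation}

\begin{lemma}\label{lem:onek}
Let $l_j:=\log b_j$. For every $k\ge0$,
\[
   \cE=-\log v_k-\log\ti v_k+2\sum_{j\ne k}D_{jk}
      +\frac{2t_k}{\pi^2}\sum_{j\ne k}\frac{l_k-l_j}{j^2-k^2},
\]
where both series are taken over $j\ge0$ and converge absolutely.
\end{lemma}

\begin{proof}
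We divide the products for $M_{12}$ (see~\eqref{eq:M12}) and for
$\Phi'(\la_k)$ by the same products for $p=0$. This gives
\[
   \frac{M_{12}}{\sinh y}=\al_0\prod_{j\ge1}\frac{b_j}{\rho_{0j}},\qquad
   |\Phi'(\la_k)|=\al_0\prod_{j\ge1,\,j\ne k}\frac{\rho_{jk}}{\rho_{0j}},
\]
with factors $1+O(j^{-2})$. Using $\al_k\ti\al_k=\Phi'(\la_k)^2$ and
$w\ti w=M_{11}M_{22}/M_{12}^2$, we find
\begin{equation}\label{eq:prod}
   \frac{e^{-\cE}}{v_k\ti v_k}
     =\Bigl(\frac{b_k\Phi'(\la_k)\sinh y}{M_{12}}\Bigr)^2
     =\prod_{j\ge0,\,j\ne k}\Bigl(\frac{\rho_{jk}}{b_j}\Bigr)^2 .
\end{equation}
By~\eqref{eq:rel} the linear parts of the two terms in~\eqref{eq:D} cancel,
so that
\[
   D_{jk}=-\log\rho_{jk}+\frac{t_kl_k-t_jl_j}{t_k-t_j}.
\]
This expression is symmetric in $j$ and $k$. Hence for all $j\ne k$
\[
   -\log\frac{\rho_{jk}}{b_j}=D_{jk}+\frac{t_k(l_k-l_j)}{\pi^2(j^2-k^2)},
\]
and it remains to take logarithms in~\eqref{eq:prod}.
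\end{proof}

The last series in Lemma~\ref{lem:onek} has no definite sign, but it
disappears on averaging over $k$.

\begin{lemma}\label{lem:cancel}
If $l_0=0$ and $l_k\to0$, then
\[
   L_n:=\sum_{k=0}^n\eps_k\sum_{j\ge0,\,j\ne k}\frac{l_k-l_j}{j^2-k^2}\to0
   \qquad(n\to\infty).
\]
\end{lemma}

\begin{proof}
For fixed $n$ the sum converges absolutely, and we collect the coefficient of
each $l_i$. Since $\sum_{j\ge1,\,j\ne i}(j^2-i^2)^{-1}=3/(4i^2)$, for
$1\le i\le n$ this coefficient is
\[
   -\frac1{2i^2}+\sum_{k\le n,\,k\ne i}\frac{\eps_k}{k^2-i^2}
   =-\sum_{k>n}\frac2{k^2-i^2}.
\]
For $i>n$ it is $-\sum_{k\le n}\eps_k/(i^2-k^2)$. Therefore
\[
   |L_n|\le2\sum_{0\le j\le n<k}\frac{|l_j|+|l_k|}{k^2-j^2}.
\]
There are $\min\{d,n+1\}$ pairs with $k-j=d$ in this sum, and for each of
them $k^2-j^2\ge d\max\{d,n+1\}$. Hence
$\sum_{j\le n<k}(k^2-j^2)^{-1}\le2$. The terms with any fixed $j$ contribute
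$o(1)$ as $n\to\infty$. Thus $\limsup|L_n|\le8\sup_{j\ge j_0}|l_j|$ for every
$j_0$, which proves the claim.
\end{proof}

\begin{theorem}\label{thm:sum}
For every string and every $y\ge1$ we have $\cE=J+\ti J+G$, where
\[
   J:=\sum_{k\ge0}\nu_k\psi(v_k),\quad
   \ti J:=\sum_{k\ge0}\nu_k\psi(\ti v_k),\quad
   G:=2\sum_{0\le j<k}(\nu_j+\nu_k)D_{jk}.
\]
\end{theorem}

\begin{proof}
Multiply the identity of Lemma~\ref{lem:onek} by $\nu_k$ and sum over
$k\le n$:
\begin{multline*}
   \cE\sum_{k\le n}\nu_k
   =\sum_{k\le n}\nu_k\Bigl(\psi(v_k)+\psi(\ti v_k)+2\sum_{j\ne k}D_{jk}\Bigr)\\
    +\sum_{k\le n}\nu_k(2-v_k-\ti v_k)+\frac{2y\tanh y}{\pi^2}L_n .
\end{multline*}
The last two terms tend to zero by~\eqref{eq:norm} and
Lemma~\ref{lem:cancel}. The remaining series has nonnegative terms and may
be rearranged.
\end{proof}

\section{Estimates of the sum rule}\label{sec:est}

We now compare $\cE(2^m)$ with the numbers
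\[
   e_m:=2^{-m}E_{2^m},\qquad m\ge0 .
\]
In this section $y=2^m$, and constants depend only on $B$ unless stated
otherwise. The properties~\eqref{eq:psi1}--\eqref{eq:psi3} of $\psi$ are used
throughout.

The sequence $(E_n)$ is nondecreasing. We write $\Lambda_n$ for the first sum
in~\eqref{eq:En}. Since $b_k$ is a convex combination of $\rho_{0k}$ and $1$,
\begin{equation}\label{eq:b}
   B^{-1}\le b_k\le B,\qquad
   \psi(b_k)\le\frac{\pi^2k^2}{t_k}\,\psi(\rho_{0k})\le\psi(\rho_{0k}).
\end{equation}
Splitting the range of $k$ into dyadic blocks shows that for $f_k\ge0$
\begin{equation}\label{eq:dyad}
   \sum_{k\ge0}\frac y{t_k}f_k\le\sum_{i\ge m}2^{m-2i}\sum_{k\le2^i}f_k .
\end{equation}

\begin{lemma}\label{lem:B}
Let $\bd\in\cD$. Then $\sum_{k\le n}k\,\psi(\rho_{0k})\le C\Lambda_n$ for all
$n$. If $N_{1/2}(\bd)\le K$, then $B\le C(K)$.
\end{lemma}

\begin{proof}
Put $f_k=k^2(\rho_{0k}-1)$, so that $f_k-f_j=(k^2-j^2)(\rho_{jk}-1)$. For
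$j\le k/2$ we have $\rho_{jk}\le4B/3$ and hence
$(\rho_{jk}-1)^2\le C\psi(\rho_{jk})$. The first claim now follows from
Lemma~\ref{lem:hardy}.

If $N_{1/2}\le K$, then $\Lambda_n\le E_n\le Kn$ by monotonicity. There are
at least $n^2/8$ pairs with $j\le n/4$ and $n/2\le k\le n$, so
$\psi(\rho_{jk})\le8K$ for one of them. For these pairs
$\rho_{jk}\le6\rho_{0n}$, which bounds $\rho_{0n}$ from below. Likewise
$\psi(\rho_{jk})\le3K$ for some $j\le n$ and $2n\le k\le3n$, whence
$\la_{2n}^2-\la_n^2\le C(K)n^2$. Also $\la_1^2\le C(K)$. Summing over powers
of two bounds $\rho_{0n}$ from above.
\end{proof}

\begin{lemma}\label{lem:lower}
If $\bd\in\cD_0$, then $e_m\le C\cE(2^m)$.
\end{lemma}

\begin{proof}
Let $n=y=2^m$. For $k\le n$ we have $\nu_k\ge1/(Cn)$, so by
Theorem~\ref{thm:sum}
\[
   S:=\sum_{j<k\le n}\psi(\rho_{jk}/b_k)
      +\sum_{k\le n}\bigl(\psi(v_k)+\psi(\ti v_k)\bigr)\le Cn\cE(n).
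\]
If $j\le k/2$, then $\rho_{jk}/b_k\le2B^2$, and~\eqref{eq:rel} gives
\[
   n^4k^{-4}(b_k-b_j)^2\le C(\rho_{jk}/b_k-1)^2\le C\psi(\rho_{jk}/b_k).
\]
Lemma~\ref{lem:hardy} with $f_k=b_k-1$ therefore yields
\[
   \sum_{k=1}^nk\,\psi(b_k)\le Cn^4\sum_{k=1}^nk^{-3}(b_k-1)^2\le CS .
\]
Now $\rho_{jk}=(\rho_{jk}/b_k)b_k$, while $v_kb_k=c/\al_k$ and
$\ti v_kb_k=\ti c/\ti\al_k$ with $c$ and $\ti c$ independent of $k$.
Applying~\eqref{eq:psi2} to these products, we obtain $E_n\le CS$.
\end{proof}

\begin{lemma}\label{lem:G}
Let $\bd\in\cD_0$. For $0\le j<k$,
\begin{equation}\label{eq:Dterm}
   (\nu_j+\nu_k)D_{jk}\le
   C\frac y{t_k}\bigl(\psi(\rho_{jk})+\psi(\rho_{0k})\bigr)
   +C\frac y{t_j}\,\frac{j^2}{k^2}\,\psi(\rho_{0j}).
\end{equation}
Consequently, $G(2^m)\le C\sum_{i\ge m}2^{m-i}e_i$.
\end{lemma}

\begin{proof}
Write $r=\rho_{jk}/b_k$, $\be=b_j/b_k$, and $\ga=t_j/(t_k-t_j)$. Then
$D_{jk}=\psi(r)+\ga\psi(\be)$, $r-1=\ga(1-\be)$, and $B^{-2}\le\be\le B^2$.
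We claim that
\begin{equation}\label{eq:Dclaim}
   D_{jk}\le C\,\frac{t_j}{t_k}\bigl(\psi(\rho_{jk})+\psi(b_j)+\psi(b_k)\bigr).
\end{equation}
If $\ga\le1/(2B^2)$, then $r\ge1/2$ and $\ga\le2t_j/t_k$. Hence
$D_{jk}\le C\ga(1-\be)^2$, which implies~\eqref{eq:Dclaim}. Otherwise
$t_k/t_j\le C$ and $|1-\be|\le C\min\{1,|r-1|\}$, so that
\[
   \ga\psi(\be)\le C|r-1|\,|1-\be|\le C\psi(r).
\]
In this case~\eqref{eq:Dclaim} follows from
$\psi(r)\le C(\psi(\rho_{jk})+\psi(b_k))$.

Since $\nu_j+\nu_k\le4y/t_j$, estimates~\eqref{eq:Dclaim} and~\eqref{eq:b}
give~\eqref{eq:Dterm}. Summing and using $\sum_{k>j}j^2/k^2\le j$, we get
\[
   G\le C\sum_{k\ge1}\frac y{t_k}
      \Bigl(\sum_{j<k}\psi(\rho_{jk})+k\,\psi(\rho_{0k})\Bigr).
\]
It remains to apply~\eqref{eq:dyad} and Lemma~\ref{lem:B}.
\end{proof}

To treat $J$, we note that by~\eqref{eq:norm}, \eqref{eq:psi3},
and~\eqref{eq:b}, for every $c>0$
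\begin{equation}\label{eq:J}
\begin{aligned}
   J+\psi(cw\tanh y)&=\sum_{k\ge0}\nu_k\psi\Bigl(\frac c{\al_kb_k}\Bigr)\\
   &\le C\sum_{k\ge0}\frac y{t_k}\bigl(\psi(c/\al_k)+\psi(\rho_{0k})\bigr),
\end{aligned}
\end{equation}
and the inequality holds term by term.

\begin{lemma}\label{lem:upper}
If $\bd\in\cD$ and $N_{1/2}(\bd)\le K$, then $\bd\in\cD_0$ and
\[
   \cE(2^m)\le C(K)\sum_{i\ge m}2^{(m-i)/2}e_i .
\]
\end{lemma}

\begin{proof}
We have $\sum_ie_i\le2K$, and by Lemma~\ref{lem:B} all constants below depend
only on $K$. Let $c_i$ be the harmonic mean of $\al_0,\dots,\al_{2^i}$.
By~\eqref{eq:psi3},
\begin{equation}\label{eq:mean}
   \sum_{k\le2^i}\psi(c/\al_k)
   =\sum_{k\le2^i}\psi(c_i/\al_k)+(2^i+1)\psi(c/c_i),
\end{equation}
so $c_i$ is the minimizer in~\eqref{eq:En} for $n=2^i$. With $c=c_{i+1}$ the
left side is at most $E_{2^{i+1}}$. Hence $\psi(c_{i+1}/c_i)\le2e_{i+1}\le4K$
and
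\begin{equation}\label{eq:step}
   |\log(c_{i+1}/c_i)|\le C\sqrt{e_{i+1}} .
\end{equation}
For $i\ge m$ the number $d=|\log(c_m/c_i)|$ thus satisfies
$d^2\le C(i-m)\sum_{m<l\le i}e_l$, and in particular $d\le C\sqrt{i-m}$. It
follows that
\[
   \psi(c_m/c_i)\le d^2\exp d\le C\,2^{(i-m)/2}\sum_{m<l\le i}e_l .
\]
Together with~\eqref{eq:dyad} and~\eqref{eq:mean} this gives
\[
   \sum_{k\ge0}\frac y{t_k}\psi(c_m/\al_k)
   \le\sum_{i\ge m}2^{m-i}\bigl(e_i+2\psi(c_m/c_i)\bigr)
   \le C\sum_{i\ge m}2^{(m-i)/2}e_i .
\]
The right side is finite and $t\le2\psi(t)+2$, so
$\sum k^{-2}\al_k^{-1}<\infty$. The same argument applies to $(\ti\al_k)$,
and therefore $\bd\in\cD_0$. Now~\eqref{eq:J} with $c=c_m$,
and~\eqref{eq:dyad} with $f_k=\psi(\rho_{0k})$, give the required bound for
$J$, and likewise for $\ti J$. Lemma~\ref{lem:G} and Theorem~\ref{thm:sum}
complete the proof.
\end{proof}

\section{The inverse spectral problem}\label{sec:inv}

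By Lemma~\ref{lem:upper}, data with $N_{1/2}<\infty$ belong to a string. We
first show that this string is generated by a function $p$, and then
determine the smoothness of $p$.

\begin{lemma}\label{lem:reg}
A string with $\liminf_{y\to\infty}\cE(y)=0$ is generated by some $p\in\cA$.
\end{lemma}

\begin{proof}
Use the parametrization with $h_1+h_2=1$, and let $g$ be as in
Lemma~\ref{lem:extr}. By~\eqref{eq:weyl} we have
$1/(\al_0y)\le w(y)\le yw(1)$, so $e^{\pm2g(0)}\le Cy$ with $C$ independent
of $y$. By~\eqref{eq:sys}, $(e^{\pm2g})'\le y$, and hence $e^{\pm2g}\le Cy$ on
$[0,L]$. On the set $Z=\{h_1h_2=0\}$ the integrand in~\eqref{eq:delta} equals
$e^{2g}$ or $e^{-2g}$. The measure of $Z$ is therefore at most $C\de(y)$ for
every $y\ge1$, so it is zero. This means that $\omega$ has the same null sets
as Lebesgue measure.
\end{proof}

For a nonnegative sequence $z=(z_m)_{m\ge0}$ put
\[
   |z|_s:=\sum_m2^{(2s-1)m}z_m\quad(0<s<1),\qquad |z|_1:=\sup_m2^mz_m .
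\]
Monotonicity of $(E_n)$ and summation of geometric series give
\begin{equation}\label{eq:norms}
   |(e_m)|_s\asymp N_s(\bd),\qquad |(Q_p(2^m))|_s\asymp[p]_s^2 ,
\end{equation}
and
\begin{equation}\label{eq:conv}
   \Bigl|\Bigl(\sum_{i\ge m}2^{\eta(i-m)}z_i\Bigr)_m\Bigr|_s\le C|z|_s
   \qquad\text{if }\eta<2s-1,
\end{equation}
with constants depending only on $s$ and $\eta$.

\begin{theorem}\label{thm:main}
Let $1/2\le s\le1$. A pair $\bd\in\cD$ is the spectral data of some
$p\in W_2^s$ if and only if $N_s(\bd)<\infty$. The function $p$ is unique and
is given by~\eqref{eq:recover}, where $(\ell,\omega)$ is the string with data
$\bd$. Moreover,
\[
   C^{-1}[p]_s^2\le N_s(\bd)\le C[p]_s^2,
\]
where $C$ depends only on $s$ and on an upper bound for either of the numbers
$[p]_{1/2}$ and $N_{1/2}(\bd)$.
\end{theorem}

\begin{proof}
Let $p\in W_2^s$ and $[p]_{1/2}\le R$. Then $p\in\cA$, its data lie in
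$\cD_0$, and $B\le C(R)$ by Lemma~\ref{lem:lak}. Lemmas~\ref{lem:lower},
\ref{lem:extr}, and~\ref{lem:Q}(b) give
\begin{equation}\label{eq:dir}
   e_m\le C(R)\,Q_p(2^m),
\end{equation}
and $N_s(\bd)\le C[p]_s^2$ by~\eqref{eq:norms}.

Conversely, let $N_s(\bd)<\infty$. Then $N_{1/2}(\bd)\le K$ for some $K$. By
Lemma~\ref{lem:upper} and Proposition~\ref{pro:string}, $\bd$ is the data of a
unique string. For this string $\cE(2^m)\le C(K)$, and $\cE(2^m)\to0$ because
$e_i\to0$. By Lemma~\ref{lem:reg} the string is generated by a function
$p\in\cA$, which is determined by~\eqref{eq:recover}. Lemmas~\ref{lem:Q}(a)
and~\ref{lem:upper} give
\begin{equation}\label{eq:inv}
   Q_p(2^m)\le C(K)\sum_{i\ge m}2^{(m-i)/2}e_i ,
\end{equation}
and $[p]_s^2\le CN_s(\bd)$ by~\eqref{eq:norms} and~\eqref{eq:conv}. Finally,
the two estimates with $s=1/2$ show that a bound for either of $[p]_{1/2}$
and $N_{1/2}(\bd)$ gives a bound for the other.
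\end{proof}

For $s>1/2$ the function $p$ is continuous, and the minima in~\eqref{eq:En}
can be dispensed with.

\begin{corollary}\label{cor:simple}
Let $1/2<s\le1$. A pair $\bd\in\cD$ is the spectral data of some
$p\in W_2^s$ if and only if there are $c,\ti c>0$ such that
\begin{equation}\label{eq:simple}
   \sum_{k\ge1}k^{2s-2}\Bigl(\sum_{j=0}^{k-1}\psi(\rho_{jk})
      +\psi(c/\al_k)+\psi(\ti c/\ti\al_k)\Bigr)<\infty .
\end{equation}
In that case $c=e^{-2p(0)}$ and $\ti c=e^{-2p(1)}$.
\end{corollary}

\begin{proof}
Define $e_m'$ like $e_m$, but with fixed $c$ and $\ti c$ in~\eqref{eq:En}.
Condition~\eqref{eq:simple} says that $|(e_m')|_s<\infty$. It is sufficient
since $e_m\le e_m'$. If $N_s<\infty$, then $\sum\sqrt{e_i}\le C\sqrt{N_s}$. So
by~\eqref{eq:step} the means $c_i$ have a limit $c>0$, and
$|\log(c/c_m)|\le C\sum_{i>m}\sqrt{e_i}$. Define $\ti c$ similarly.
From~\eqref{eq:mean} and the Cauchy inequality we get
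\begin{equation}\label{eq:eprime}
   e_m'\le e_m+C\Bigl(\sum_{i>m}\sqrt{e_i}\Bigr)^2
      \le C\sum_{i\ge m}2^{(s-1/2)(i-m)}e_i ,
\end{equation}
with $C$ depending only on $s$ and a bound for $N_s$. By~\eqref{eq:conv} this
proves necessity.

Now assume~\eqref{eq:simple} and let $y=2^m\to\infty$. As $y/t_k\le1/k$, the
right side of~\eqref{eq:J} tends to zero by dominated convergence. Hence
$w\to1/c$, and so $e^{2g(0)}=w\tanh\theta\to1/c$. On the other hand,
$\de\to0$, and~\eqref{eq:gest} gives
\[
   \int_0^{1/y}|g'|\le\sqrt{3\de}+3\de,\qquad y\int_0^{1/y}(p-g)^2\le\de .
\]
Since $p$ is continuous, $g(0)\to p(0)$. Thus $c=e^{-2p(0)}$. The formula for
$\ti c$ follows because $(\ti\al_k)$ are the norming constants of $p(1-x)$.
\end{proof}

\begin{remark}\label{rem:linear}
Let $1/2\le s<1$, $\la_k=\pi k$, and $\al_k=1$ unless $k$ is a power of two.
Then $\rho_{jk}=1$ and $\ti\al_k=1/\al_k$. If $\al_k=k^{1-s}$ at the powers of
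two, then $E_n\le Cn^{1-s}$. These data come from some $p\in W_2^s$, although
$\sum k^{2s-2}(\al_k-c)^2=\infty$ for every $c$. If instead $\al_k=k^{-2}$ at
the powers of two, then $\sum k^{2s-2}(\al_k-1)^2$ and
$\sum k^{2s-2}\log^2\al_k$ converge, but $\bd\notin\cD_0$. So the weighted
version of~\eqref{eq:HM} is neither necessary nor sufficient.
\end{remark}

For $s=1$, letting $y\to\infty$ in the sum rule turns the qualitative
conditions~\eqref{eq:HM} into a nonlinear Parseval identity.

\begin{theorem}\label{thm:pars}
For every $p\in W_2^1$,
\begin{multline*}
   \int_0^1p'(x)^2\,dx=2\sum_{0\le j<k}(\eps_j+\eps_k)\,
      \psi\Bigl(\frac{\la_k^2-\la_j^2}{\pi^2(k^2-j^2)}\Bigr)\\
   +\sum_{k\ge0}\eps_k\Bigl[\psi\Bigl(\frac{e^{-2p(0)}}{\al_k}\Bigr)
      +\psi\Bigl(\frac{e^{-2p(1)}}{\ti\al_k}\Bigr)\Bigr].
\end{multline*}
\end{theorem}

\begin{proof}
Let $y=2^m\to\infty$ and $c=e^{-2p(0)}$. By Lemma~\ref{lem:Q}(d) and
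Theorem~\ref{thm:sum}, the left side is the limit of $y(G+J+\ti J)$. For fixed
indices we have $y\nu_k\to\eps_k$ and $b_k=1+O(y^{-2})$. Hence
$D_{jk}\to\psi(\rho_{jk})$, and $v_k\to c/\al_k$ by the proof of
Corollary~\ref{cor:simple}. Since $y^2\le t_k$, estimate~\eqref{eq:Dterm} and
Lemma~\ref{lem:B} provide a summable majorant for the series $yG$, which
therefore tends to the first sum on the right. Next,
$\liminf yJ\ge\sum\eps_k\psi(c/\al_k)$ by Fatou's lemma, and the opposite
inequality for $\limsup yJ$ follows from~\eqref{eq:J} by dominated
convergence. The term $\ti J$ is handled in the same way.
\end{proof}

\section{Stability and isospectral sets}\label{sec:stab}

We next show that the bijection of Theorem~\ref{thm:main} is a homeomorphism
and describe the functions $p$ with a given spectrum. For $s=1$ results of
this kind are contained in~\cite{HM}. We do not prove Lipschitz or analytic
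dependence for $s<1$.

For a fixed $s<1$, call a family of nonnegative sequences $(z_m)$
\emph{tight} if $\sum_{m>m_0}2^{(2s-1)m}z_m\to0$ as $m_0\to\infty$ uniformly
over the family. The transformation in~\eqref{eq:conv} preserves tightness,
because its $m$-th term involves only the $z_i$ with $i\ge m$.

\begin{theorem}\label{thm:homeo}
Let $1/2\le s<1$, and let $p^{(r)},p\in W_2^s$ have spectral data
$\bd^{(r)},\bd$. Then $p^{(r)}\to p$ in $W_2^s$ as $r\to\infty$ if and only if
\[
   \la_k^{(r)}\to\la_k\ \text{ and }\ \al_k^{(r)}\to\al_k\ \text{ for all }k,
   \qquad N_s(\bd^{(r)})\to N_s(\bd).
\]
\end{theorem}

\begin{proof}
Under either assumption both $[p^{(r)}]_s$ and $N_s(\bd^{(r)})$ are bounded,
by Theorem~\ref{thm:main}. Hence the numbers $B(\bd^{(r)})$ and the constants
in~\eqref{eq:dir} and~\eqref{eq:inv} are bounded too. So the family
$(e_m^{(r)})$ is tight if and only if the family $(Q_{p^{(r)}}(2^m))$ is.
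Since
\[
   \sum_{m>m_0}2^{(2s-1)m}Q_p(2^m)\asymp
   \sum_{k\ge1}k^{2s}\hat p_k^2\,\min\{1,k2^{-m_0}\}^{2-2s},
\]
this is equivalent to precompactness of $\{p^{(r)}-\hat p_0^{(r)}\}$ in
$W_2^s$.

Further, if the data converge termwise, the bound on $B$ shows that
$\Phi^{(r)}\to\Phi$ locally uniformly. Then $\ti\al_k^{(r)}\to\ti\al_k$ and
$E_n^{(r)}\to E_n$ for all $k$ and $n$. In this situation
$N_s(\bd^{(r)})\to N_s(\bd)$ if and only if $(e_m^{(r)})$ is tight.

Suppose that $p^{(r)}\to p$. By Lemma~\ref{lem:exp},
$e^{\pm2p^{(r)}}\to e^{\pm2p}$ in $L_1$. Hence the solutions
$(e^{-p}u,u^{[1]})$ of the initial value problems converge uniformly in $x$
and locally uniformly in $\la$. By Hurwitz's theorem the eigenvalues
converge, and then so do the norming constants. The remarks above give
$N_s(\bd^{(r)})\to N_s(\bd)$.

Conversely, suppose that the data converge as stated. Then
$\{p^{(r)}-\hat p_0^{(r)}\}$ is precompact. Jensen's inequality and
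Lemma~\ref{lem:exp} give $1\le\al_0^{(r)}\exp(2\hat p_0^{(r)})\le C$, so
$\{p^{(r)}\}$ itself is precompact. By the previous paragraph each of its
limit points has the data $\bd$, and thus equals $p$.
\end{proof}

\begin{corollary}\label{cor:spectra}
Let $1/2\le s\le1$, $0<\la_1<\la_2<\dots$, and $\la_k/k\to\pi$. Choose any
$\al_0>0$ and put $\al_k^\circ:=|\Phi'(\la_k)|$ for $k\ge0$. The sequence
$(\la_k^2)$ is the spectrum of $T_p$ for some $p\in W_2^s$ if and only if
$N_s(\{(\la_k^2),(\al_k^\circ)\})<\infty$. In that case $p$ can be chosen so
that $p(x)=p(1-x)$, and such $p$ is unique up to an additive constant.
\end{corollary}

\begin{proof}
Changing $\al_0$ multiplies all $\al_k^\circ$ by one factor. This does not
affect $E_n$ and amounts to adding a constant to $p$. For any data with the
given $(\la_k)$ and $\al_0$ we have $\al_k\ti\al_k=(\al_k^\circ)^2$. The
identity
\begin{equation}\label{eq:geom}
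   \psi(t)+\psi(t')=2\psi\bigl(\sqrt{tt'}\bigr)+\bigl(\sqrt t-\sqrt{t'}\bigr)^2
\end{equation}
shows that $E_n$ is smallest when $\al_k=\ti\al_k=\al_k^\circ$. By uniqueness,
the equalities $\al_k=\ti\al_k$ hold for all $k$ exactly when $p(x)=p(1-x)$.
Now apply Theorem~\ref{thm:main}.
\end{proof}

\begin{theorem}\label{thm:iso}
Let $1/2<s<1$, and let $(\la_k^2)$ satisfy the condition of
Corollary~\ref{cor:spectra}. The numbers
$\zeta_k:=\al_k^{-1/2}-\ti\al_k^{-1/2}$, $k\ge1$, define a homeomorphism of
the set of all $p\in W_2^s$ with spectrum $(\la_k^2)$ and $p(0)=p(1)=0$ onto
the Hilbert space of sequences with $\sum k^{2s-2}\zeta_k^2<\infty$.
\end{theorem}

\begin{proof}
Let $(\al_k^\circ)$ be the norming constants of the symmetric member of this
set. For any other member
$\al_k\ti\al_k=(\al_0\al_k^\circ/\al_0^\circ)^2$. Since
$\sum k^{2s-2}=\infty$, Corollary~\ref{cor:simple} shows that $\al_k$,
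$\ti\al_k$, and $\al_k^\circ$ tend to $1$ along a common subsequence. Thus
$\al_0=\al_0^\circ$. With $\al_0$ so fixed, $\al_k\mapsto\zeta_k$ is a
homeomorphism of $(0,\infty)$ onto $\bR$, and by~\eqref{eq:geom}
\[
   \psi(1/\al_k)+\psi(1/\ti\al_k)=2\psi(1/\al_k^\circ)+\zeta_k^2 .
\]
Corollary~\ref{cor:simple} with $c=\ti c=1$ now shows that
$p\mapsto(\zeta_k)$ is a bijection onto the stated space. By the same
identity, convergence in that space means termwise convergence together with
tightness of $(e_m')$. In view of~\eqref{eq:eprime} and $e_m\le e'_m$, we may
replace $(e_m')$ here by $(e_m)$. By the proof of Theorem~\ref{thm:homeo}, the
resulting condition is convergence in $W_2^s$.
\end{proof}

\section{The case of lower smoothness}\label{sec:low}

For $s<1/2$ the condition $N_s<\infty$ still describes a smoothness class
within $\cA$. That class is defined by the functional $F_p$ of~\eqref{eq:F},
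and it agrees with $W_2^s$ on bounded functions.

\begin{theorem}\label{thm:low}
Let $0<s<1$, and let $p\in\cA$ have spectral data $\bd$. Then
\[
   N_s(\bd)<\infty\quad\Longleftrightarrow\quad
   \sum_{m\ge0}2^{(2s-1)m}F_p(2^m)<\infty .
\]
If $p$ is bounded, these conditions hold if and only if $p\in W_2^s$.
\end{theorem}

\begin{proof}
Constants here may depend on $p$. By Lemmas~\ref{lem:extr} and~\ref{lem:F},
$F_p\asymp\cE$. So the implication from right to left follows from
Lemma~\ref{lem:lower}, and for $s\ge1/2$ the converse follows from
Lemma~\ref{lem:upper} and~\eqref{eq:conv}.

Let $s<1/2$. By~\eqref{eq:norm} and the bound $w(y)\le yw(1)$,
\[
   J(2^m)=-\sum_k\nu_k\log v_k\le C(1+m)+\sum_k\nu_k\log^+\al_k .
\]
The harmonic means satisfy $c_i\le(2^i+1)\al_0$, and
$\log(\al_k/c_i)\le\psi(c_i/\al_k)+1$. Hence
$\sum_{k\le2^i}\log^+\al_k\le2^i\bigl(e_i+C(1+i)\bigr)$. We
apply~\eqref{eq:dyad}, argue in the same way for $\ti J$, and use
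Lemma~\ref{lem:G} to obtain
\[
   \cE(2^m)\le C(1+m)+C\sum_{i\ge m}2^{m-i}e_i .
\]
Since $2s-1<0$, the converse implication follows from~\eqref{eq:conv}. The
last assertion is a consequence of Lemma~\ref{lem:Q}(c) and~\eqref{eq:norms}.
\end{proof}

Without boundedness, both halves of Theorem~\ref{thm:main} fail below $1/2$.

\begin{proposition}\label{pro:sharp}
{\rm(a)} There is $p\in\cA$ that belongs to $W_2^s$ for all $s<1/2$ and whose
data have $N_s=\infty$ for all $s\in(0,1)$.

{\rm(b)} There is $\bd\in\cD_0$ that has $N_s(\bd)<\infty$ for all
$s\in(0,1/2)$ and is not the data of any $p\in\cA$.
\end{proposition}

\begin{proof}
(a) For $n\ge5$ put $\ell_n=\exp(-n^2)$ and $k_n=\lfloor2^n/n^2\rfloor$, and
define $P_n\in(0,n^2)$ by $\ell_n\exp(2P_n)=2^{-n}$. Choose disjoint intervals
$I_n\subset(0,1)$, each made of $2k_n$ pieces of length $\ell_n$. Let $p$ equal
$P_n$ and $-P_n$ alternately on the pieces of $I_n$, and zero outside these
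intervals. Then $\int e^{\pm2p}\le1+\sum k_n2^{-n}<\infty$. For $0<s<1/2$ the
indicator of an interval of length $\ell_n$ has seminorm at most
$C\ell_n^{1/2-s}$, so $[p]_s\le C\sum k_nP_n\ell_n^{1/2-s}<\infty$.

Let $y=2^n$. Across one pair of pieces of $I_n$, a positive solution
of~\eqref{eq:sys} passes from $(U,V)$ to a vector whose components are at
least $2U+V$ and $U+V$. Thus $UV$ is at least tripled. Outside $I_n$ we use
$(\log UV)'\ge2y$. For the extremal solution this gives
$2\de(2^n)\ge k_n\log3-2^{n+2}k_n\ell_n$. Hence
$F_p(2^n)\ge2^n/(Cn^2)$ for large $n$, and Theorem~\ref{thm:low} applies.

(b) Let $\ell=1$, and let $\omega$ be Lebesgue measure plus a unit mass at
$1/2$. Then $M_{11}=M_{22}=\cosh y+\frac y2\sinh y$, so
$\cE(2^m)\le C(1+m)$. By Lemma~\ref{lem:lower}, $N_s<\infty$ for $s<1/2$. This
string is not generated by any $p\in\cA$, and no other string has the same
data.
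\end{proof}

\appendix

\section{Krein strings}\label{sec:strings}

We state here the results on strings that were used above;
see~\cite{KK,DM,E}.

Let $\omega$ be a positive measure on $(0,\ell)$ with infinite support and
$\int\xi(\ell-\xi)\,d\omega<\infty$. The Dirichlet problem for
$-\phi''=\la^2\phi\,\omega$ has simple positive eigenvalues $\la_k^2$ with
$\sum\la_k^{-2}<\infty$. Normalize the eigenfunctions by $\phi_k'(0)=1$ and
put $\al_k=2\la_k^2\int\phi_k^2\,d\omega$ and $\al_0=\ell$. For the string
generated by $p$ these are the numbers defined in Section~\ref{sec:intr}. The
following facts go back to Krein. Items (i)--(iii) are proved in this setting
by Eckhardt~\cite{E}; for (iv) see~\cite{KK} or~\cite[Ch.~6]{DM}.
\begin{itemize}
\item[(i)] The solution with $\phi(0)=0$, $\phi'(0)=1$ has
   $\phi(\ell)=\Phi(\la)/\la$ when $\omega$ is finite. For every $\omega$ the
   numbers $\ti\al_k$ are the norming constants of the reflected measure.
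\item[(ii)] For every $\ell>0$, every increasing positive sequence $(\la_k)$
   with $\sum\la_k^{-2}<\infty$, and all $\al_k>0$, $k\ge1$, there is exactly
   one $\omega$ with these data.
\item[(iii)] The measure $\omega$ is finite near $0$ if and only if
   $\sum\la_k^{-2}\al_k^{-1}<\infty$, and finite near $\ell$ if and only if
   $\sum\la_k^{-2}\ti\al_k^{-1}<\infty$.
\item[(iv)] If $\omega$ is finite, then
   $\pi k/\la_k\to\int_0^\ell\sqrt{\omega'}\,d\xi$.
\end{itemize}

For finite $\omega$ the passage to~\eqref{eq:sys} is standard
(see~\cite[Sect.~3]{BD3}). One puts $L=\ell+\omega((0,\ell))$, lets
$\xi(\tau)$ be the generalized inverse of $\xi\mapsto\xi+\omega((0,\xi))$, and
sets $h_2=\xi'$, $h_1=1-h_2$. Lebesgue measure and $\omega$ are the images of
$h_2\,d\tau$ and $h_1\,d\tau$ under $\tau\mapsto\xi(\tau)$, and
$\int\sqrt{h_1h_2}\,d\tau=\int\sqrt{\omega'}\,d\xi$.

\begin{proposition}\label{pro:string}
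The map $(\ell,\omega)\mapsto\bd$ is a bijection of the set of strings, in
the sense of Section~\ref{sec:direct}, onto $\cD_0$. For every string
\begin{equation}\label{eq:M12}
   M_{12}(y)=\al_0y\prod_{k\ge1}\bigl(1+y^2/\la_k^2\bigr)
\end{equation}
and
\begin{equation}\label{eq:weyl}
   w(y)=\sum_{k\ge0}\frac{\eps_ky}{\al_k(\la_k^2+y^2)},\qquad
   \ti w(y)=\sum_{k\ge0}\frac{\eps_ky}{\ti\al_k(\la_k^2+y^2)} .
\end{equation}
\end{proposition}

\begin{proof}
The first claim and~\eqref{eq:M12} follow from (i)--(iv). Let $f$ solve
$f''=y^2f\omega$ with $f(0)=1$, $f(\ell)=0$, and let $\chi=1-\xi/\ell$.
Integration by parts gives $\int f\phi_k\,d\omega=(\la_k^2+y^2)^{-1}$,
$\int\chi\phi_k\,d\omega=\la_k^{-2}$, and
\[
   yw(y)=-f'(0)=\frac1\ell+y^2\int f\chi\,d\omega .
\]
Parseval's identity in $L_2(\omega)$ yields the formula for $w$, and
reflection yields the one for $\ti w$.
\end{proof}

\section{Auxiliary inequalities}\label{sec:ineq}

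The function $\psi$ is convex, and for $t>0$
\begin{equation}\label{eq:psi1}
   \min\{|t-1|,(t-1)^2\}\le C\psi(t),\qquad
   \psi(t)\le C(A)(t-1)^2\ \text{ if }t\ge1/A .
\end{equation}
In particular, $\psi(t)\asymp\psi(1/t)\asymp(t-1)^2\asymp\log^2t$ on compact
subsets of $(0,\infty)$. For $t>0$ and $0<b\le A$,
\begin{equation}\label{eq:psi2}
   \psi(tb)=\psi(t)+\psi(b)+(t-1)(b-1)\le C(A)\bigl(\psi(t)+\psi(b)\bigr),
\end{equation}
as one sees from~\eqref{eq:psi1} by treating $t\le2$ and $t>2$ separately. The
identity in~\eqref{eq:psi2} also shows that for summable weights
$\kappa_k\ge0$ and numbers $x_k>0$ with $\sum\kappa_kx_k=\sum\kappa_k$,
\begin{equation}\label{eq:psi3}
   \sum\kappa_k\psi(tx_k)=\sum\kappa_k\psi(x_k)+\psi(t)\sum\kappa_k .
\end{equation}

The next lemma is a discrete inequality of Hardy type.

\begin{lemma}\label{lem:hardy}
If $f_0=0$, then
\[
   \sum_{k=1}^n\frac{f_k^2}{k^3}
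   \le8\sum_{k=1}^n\frac1{k^4}\sum_{0\le j\le k/2}(f_k-f_j)^2 .
\]
\end{lemma}

\begin{proof}
Let $S$ be the left side, and sum over the pairs $(j,k)$ on the right. We have
$\sum k^{-4}f_k^2\ge S/2$. Also $\sum k^{-4}f_j^2\le S/8$, because
$\sum_{k\ge2j}k^{-4}\le1/(8j^3)$ for $j\ge1$. By the triangle inequality,
$\sum k^{-4}(f_k-f_j)^2\ge(2^{-1/2}-8^{-1/2})^2S=S/8$.
\end{proof}

The last lemma is a form of Trudinger's inequality due to Ozawa~\cite{Oz}. We
include a proof in the normalization used here.

\begin{lemma}\label{lem:exp}
If $\hat f_0=0$ and $[f]_{1/2}\le R$, then $\|e^{2|f|}-1\|\le C(R)\|f\|$.
Consequently, the maps $p\mapsto e^{\pm2p}$ are continuous from $W_2^{1/2}$
to $L_1(0,1)$.
\end{lemma}

\begin{proof}
Let $f\ne0$ and $A=R^2/\|f\|^2$, so that $\sum(A+k)\hat f_k^2\le2R^2$. For
$n\ge2$ the Hausdorff-Young and H\"older inequalities give
\begin{align*}
   \|f\|_{L_{2n}}&\le\sqrt2\Bigl(\sum_{k\ge1}(A+k)\hat f_k^2\Bigr)^{1/2}
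      \Bigl(\sum_{k\ge1}(A+k)^{-\frac n{n-1}}\Bigr)^{\frac{n-1}{2n}}\\
   &\le2R\sqrt n\,A^{-1/(2n)} .
\end{align*}
Thus $\|f^n\|\le(2R\sqrt n)^n\|f\|/R$, which is also true for $n=1$. The first
claim follows since $\sum(4R\sqrt n)^n/n!<\infty$. The second follows from the
first and the bound
$\|e^{\pm2(p+f)}-e^{\pm2p}\|_{L_1}\le\|e^{\pm2p}\|\,\|e^{2|f|}-1\|$, the mean
values contributing only scalar factors.
\end{proof}

\end{document}
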